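\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\hgt}{{\rm ht}\,}
\newcommand{\bight}{{\rm bight}\,}
\newcommand{\ara}{{\rm ara}\,}
\newcommand{\pd}{{\rm pd}\,}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ini}{in}
\newcommand{\Zer}{\mathcal{V}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fw}{\mathfrak{w}}

\title[Edge ideals of graphs with no $K_4$ minor]{The arithmetical rank of the edge ideals \\ of graphs with no $K_4$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the arithmetical rank of the edge ideal of a graph with no $K_4$ minor equals the projective dimension of the quotient ring. It exceeds the big height by at most the maximum number of vertex-disjoint induced cycles of length $1$ modulo $3$. For an arbitrary graph, the excess is at most the minimum number of vertices meeting all cycles.
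\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $G$ be a finite simple graph, and let $R$ be the polynomial ring over $K$ on the vertices of $G$. The products $xy$ of adjacent vertices generate the \textit{edge ideal} $I(G)$, first considered by Villarreal \cite{Vi}. Its \textit{arithmetical rank} $\ara I(G)$ is the least number of polynomials generating it up to radical, and its \textit{big height} $\bight I(G)$ is the largest height of a minimal prime. These numbers are related to the height and the projective dimension by
\begin{equation}\label{chain}
\hgt I(G)\leq\bight I(G)\leq \pd R/I(G)\leq \ara I(G),
\end{equation}
where the last inequality is due to Lyubeznik \cite{Ly}.

Kimura and Terai \cite{KT} proved that the last three terms coincide for forests. Barile and Macchia \cite{BM1} showed that $\ara I(G)\leq\bight I(G)+n$ if $G$ has $n$ cycles and these are pairwise vertex-disjoint. In \cite{BM2} they extended this bound to \textit{cactus graphs}, in which two cycles share at most one vertex. There they also lowered it in the presence of certain cycles of length divisible by $3$, and showed that Cohen--Macaulay unicyclic graphs give set-theoretic complete intersections. The equality $\ara I(G)=\pd R/I(G)$ has been obtained for several special families with cycles. These include cycles and bicyclic graphs \cite{BKMY}, some unions of cycles with a common vertex \cite{KM} or a common edge \cite{ZSG}, and some unmixed bipartite graphs \cite{Ku}. To our knowledge it was open for graphs with pairwise disjoint cycles.

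Two problems are left by these results: to find the exact value of the arithmetical rank, and to remove the restriction on the cycles. We solve the first for all graphs with no $K_4$ minor, that is, of treewidth at most two. This class contains the cactus, outerplanar and series-parallel graphs. Let $\nu(G)$ be the maximum number of pairwise vertex-disjoint induced cycles of $G$ whose lengths are congruent to $1$ modulo $3$. Theorem \ref{main} states that, if $G$ has no $K_4$ minor, then
\[
\ara I(G)=\pd R/I(G)\leq \bight I(G)+\nu(G).
\]
The second problem is addressed by Theorem \ref{general}. It implies that \textit{every} graph satisfies
\[
\ara I(G)\leq\bight I(G)+\tau(G),
\]
where $\tau(G)$ is the least number of vertices whose deletion leaves a forest. Both inequalities are sharp, and each contains the main theorems of \cite{BM1} and \cite{BM2}.

The central point is that, if $G$ has an edge and no $K_4$ minor, then the deletion of some vertex lowers the projective dimension. We prove this by an induction on vertex-weighted graphs. The equations are then built one vertex at a time, by combining a degeneration with a variant of the cone construction of Barile and Terai \cite{BT}. No assumption on $K$ is needed.

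\section{Preliminaries}

Graphs may have isolated vertices, or no vertices at all. We write $V=V(G)$ for the vertex set, $N(x)$ for the set of neighbours of $x$, $N[x]=N(x)\cup\{x\}$, and $N[F]=\bigcup_{x\in F}N[x]$. A \textit{leaf} is a vertex of degree $1$. For any set $S$, the subgraph induced on $V\setminus S$ is denoted by $G-S$. The zero ideal has arithmetical rank $0$. \textit{All congruences are modulo $3$.}

A set of pairwise non-adjacent vertices is \textit{independent}. These sets form the \textit{independence complex} $\Ind(G)$. For $Z\subset V$, let $\alpha(Z)$ be the largest size of an independent subset of $Z$. Let $i(G)$ be the least size of a maximal independent set. The minimal primes of $I(G)$ are generated by the complements of the maximal independent sets, so that
\begin{equation}\label{bight}
\bight I(G)=|V|-i(G).
\end{equation}

\begin{defn}
Let $\eta(G)$ be the least $j\geq0$ such that $\widetilde H_{j-1}(\Ind(G);K)\neq0$, with $\eta(G)=\infty$ if there is no such $j$. Set
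\[
d(G)=\min_{S\subset V}\big(|S|+\eta(G-S)\big).
\]
\end{defn}

The graph with no vertices has $\eta=0$. A graph with an isolated vertex has $\eta=\infty$, since its independence complex is a cone. Hochster's formula \cite{Ho} reads
\[
\beta_j(R/I(G))=\sum_{S\subset V}\dim_K\widetilde H_{|V|-|S|-j-1}(\Ind(G-S);K),
\]
and therefore
\begin{equation}\label{pd}
\pd R/I(G)=|V|-d(G).
\end{equation}
The next two lemmas use standard arguments; compare \cite{Me} and \cite{DS}.

\begin{lem}\label{exact}
For every vertex $x$ of $G$,
\begin{align}
\eta(G)&\geq\min\{\eta(G-x),\ \eta(G-N[x])+1\},\label{e1}\\
\eta(G-x)&\geq\min\{\eta(G),\ \eta(G-N[x])\},\label{e2}\\
\eta(G-N[x])&\geq\min\{\eta(G-x),\ \eta(G)-1\}.\label{e3}
\end{align}
In particular:
\begin{itemize}
\item[$(i)$] if $\eta(G-N[x])=\infty$, then $\eta(G)=\eta(G-x)$;
\item[$(ii)$] if $\eta(G-x)=\infty$, for instance if $x$ is adjacent to a leaf, then $\eta(G)=\eta(G-N[x])+1$.
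\end{itemize}
\end{lem}

\begin{proof}
Write $\mathcal H_j(G)=\widetilde H_{j-1}(\Ind(G);K)$. The complex $\Ind(G)$ arises from $\Ind(G-x)$ by attaching a cone over $\Ind(G-N[x])$. Hence there is an exact sequence
\begin{equation}\label{les}
\cdots\to \mathcal H_j(G-N[x])\to \mathcal H_j(G-x)\to \mathcal H_j(G)\to \mathcal H_{j-1}(G-N[x])\to\cdots
\end{equation}
in which the maps preserving $j$ are induced by inclusions. All claims follow.
\end{proof}

\begin{lem}\label{delete}
Let $f$ be either of the invariants $i$ and $d$.
\begin{itemize}
\item[$(i)$] If $F$ is independent, then $f(G)\leq |F|+f(G-N[F])$.
\item[$(ii)$] If $Z\subset V$, then $f(G)\leq\alpha(Z)+f(G-Z)$.
\end{itemize}
\end{lem}

\begin{proof}
Adding $F$ to a maximal independent set of $G-N[F]$ gives a maximal independent set of $G$. A maximal independent set of $G-Z$ extends to one of $G$ by adding vertices of $Z$ only. This settles the case $f=i$.

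Let $f=d$ and $x\in V$. Applying \eqref{e3} to the graphs $G-S$ with $x\notin S$, we get $d(G-N[x])\geq d(G)-1$, and $(i)$ follows by iteration. In the same way \eqref{e2} gives $d(G-x)\geq\min\{d(G),d(G-N[x])\}$. We prove $(ii)$ by induction on $|Z|$. Let $x\in Z$ and $Z'=Z\setminus\{x\}$. Then
\[
d(G-Z)\geq\min\{d(G-Z'),\ d(G-N[x]-Z')\}.
\]
By induction the first term is at least $d(G)-\alpha(Z)$, and the second is at least $d(G-N[x])-\alpha(Z\setminus N[x])\geq (d(G)-1)-(\alpha(Z)-1)$.
\end{proof}

\begin{defn}
A \textit{thread} of length $\ell\geq1$ in $G$ is a path $x_0,\dots,x_\ell$ whose inner vertices $x_1,\dots,x_{\ell-1}$ have degree $2$ in $G$. If moreover $x_\ell$ is a leaf, the set $\{x_1,\dots,x_\ell\}$ is a \textit{tail} of length $\ell$ at $x_0$. The empty set is a tail of length $0$ at every vertex.
\end{defn}

\begin{defn}\label{terminal}
An induced cycle $C$ of $G$ is \textit{terminal} if at most two of its vertices have degree greater than $2$ in $G$. For such a cycle we always fix vertices $u\neq v$ of $C$ such that all the others have degree $2$. Then $C$ is the union of two threads
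\[
P:\ u=x_0,x_1,\dots,x_p=v,\qquad Q:\ u=y_0,y_1,\dots,y_q=v.
\]
\end{defn}

\begin{lem}\label{dirac}
A non-empty graph with no $K_4$ minor has an isolated vertex, a leaf, or a terminal cycle.
\end{lem}

\begin{proof}
Suppose that all degrees are at least $2$. If every cycle has at least three vertices of degree greater than $2$, then suppressing the vertices of degree $2$ creates neither loops nor multiple edges. Thus $G$ is a subdivision of a simple graph of minimum degree at least $3$. By Dirac's theorem \cite{Di}, every such graph contains a subdivision of $K_4$, a contradiction. So some cycle has at most two vertices of degree greater than $2$. A shortest such cycle has no chord.
\end{proof}

\section{More on independence complexes}

This section describes how $\eta$ behaves along threads. The first lemma is a form of the periodicity found by Kozlov \cite{Ko} for paths.

\begin{lem}\label{tails}
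If a connected component of $G$ is a path whose number of vertices is $\equiv1$, then $\eta(G)=\infty$. If $T$ is a tail of length $\ell$ at a vertex $v$ of $G$, the following hold.
\begin{itemize}
\item[$(i)$] If $\ell\equiv1$, then $\eta(G-v)=\infty$ and $\eta(G)=\eta(G-N[v])+1$.
\item[$(ii)$] If $\ell\equiv2$, then $\eta(G)=\eta(G-v)$. If in addition $v$ has a tail of length $\equiv1$, then $\eta(G)=\infty$.
\item[$(iii)$] If $\ell\equiv0$, or if $\ell\equiv1$ and $v$ has a second tail of length $\equiv1$, then $\eta(G)=\eta(G-T)+\lfloor \ell/3\rfloor$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{exact} $(ii)$, deleting the last three vertices of a tail, or of a component that is a path, lowers $\eta$ by one. This gives the first claim and the case $\ell\equiv0$ of $(iii)$. The first claim applies to $G-v$ if $\ell\equiv1$, and to $G-N[v]$ if $\ell\equiv2$. Hence $(i)$ and $(ii)$ follow from Lemma \ref{exact}. In the remaining case of $(iii)$, part $(i)$ applies to both $G$ and $G-T$, and $G-N[v]$ is the disjoint union of $G-T-N[v]$ and a path on $\ell-1\equiv0$ vertices.
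\end{proof}

\begin{lem}\label{slide}
Let $x_0,\dots,x_\ell$ be a thread with $\ell\equiv0$, and let $S\subset V$ be disjoint from it. Then $\eta(G-S-x_0)=\eta(G-S-x_\ell)$.
\end{lem}

\begin{proof}
By Lemma \ref{tails} $(ii)$, both sides equal $\eta(G-S-x_0-x_\ell)$.
\end{proof}

\begin{defn}
A \textit{weight} on $G$ is a function $m$ from $V$ to the positive integers. The \textit{cost} of a set $S\subset V$ is $\sum_{x\in S}m(x)+\eta(G-S)$. A set of minimum cost is called \textit{optimal}.
\end{defn}

The minimum cost is finite, because $V$ has finite cost. For $m=1$ it equals $d(G)$.

\begin{lem}\label{optimal}
Let $S$ be an optimal set for some weight on $G$.
\begin{itemize}
\item[$(i)$] If $x\in S$ and $T\subset N(x)$, then $\eta(G-S-T)\leq\eta(G-S)<\infty$.
\item[$(ii)$] Every thread, and in particular every edge, has at most one vertex in $S$.
\end{itemize}
\end{lem}

\begin{proof}
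Set $H=G-S$ and $e=\eta(H)$. By optimality,
\begin{equation}\label{addback}
\eta\big(G-(S\setminus U)\big)\geq e+|U|\qquad\text{for all }U\subset S.
\end{equation}

$(i)$ Apply \eqref{les} to $G-(S\setminus\{x\})$. By \eqref{addback}, the map $\mathcal H_e(H-N(x))\to\mathcal H_e(H)$ is surjective. Its target is non-zero and it factors through $\mathcal H_e(H-T)$. Hence $\mathcal H_e(H-T)\neq0$.

$(ii)$ Otherwise some thread $x_0,\dots,x_\ell$ meets $S$ exactly in $x_0$ and $x_\ell$. Set
\[
H_1=G-(S\setminus\{x_0\}),\qquad H_2=G-(S\setminus\{x_0,x_\ell\}),
\]
so that $\eta(H_1)\geq e+1$ and $\eta(H_2)\geq e+2$. In $H_1$ the vertex $x_0$ has a tail of length $\ell-1$, and $H_1-x_0=H$. By Lemma \ref{tails}, $\ell\equiv2$ would give $e=\infty$, and $\ell\equiv0$ would give $\eta(H_1)=e$. Thus $\ell\equiv1$.

Since $H_2-x_\ell=H_1$, inequality \eqref{e3} yields $\eta(H_2-N[x_\ell])\geq e+1$. If $x_0$ and $x_\ell$ are adjacent, then $H_2-N[x_\ell]=H-N(x_\ell)$. If they are not, then $x_0$ has a tail of length $\ell-2\equiv2$ in $H_2-N[x_\ell]$, and can be deleted without changing $\eta$. In both cases $\eta(H-N(x_\ell))\geq e+1$, contrary to $(i)$.
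\end{proof}

In the rest of this section $C$ is a terminal cycle of $G$, with the notation of Definition \ref{terminal}, and we assume that $p\equiv q\not\equiv0$.

\begin{defn}
A vertex $x_a$ or $y_a$ of $C$ is \textit{of type $u$} if $a\equiv0$, and \textit{of type $v$} if $a\equiv p$. Otherwise it is a \textit{middle vertex}.
\end{defn}

Thus the middle vertices have index $\equiv2$ if $p\equiv1$, and index $\equiv1$ if $p\equiv2$. They are inner vertices of $P$ or $Q$, and each of these threads contains one unless it is a single edge.

\begin{lem}\label{middle}
Let $z$ be a middle vertex of $C$. If $p\equiv1$, then $\eta(G-z)=\infty$. If $p\equiv2$, then $\eta(G-N[z])=\infty$. Consequently, no optimal set meets $C$ in $z$ alone.
\end{lem}

\begin{proof}
By symmetry we may take $z=y_b$. Let $p\equiv1$. In $G-z$ the vertices $u$ and $v$ have tails of lengths $b-1\equiv1$ and $q-b-1\equiv1$. By Lemma \ref{tails} $(i)$ it suffices to show that $\eta(G-z-N[u])=\infty$. If $p=1$, then $v\in N[u]$, and the tail at $v$ becomes a component of $G-z-N[u]$. If $p>1$, then $v\notin N[u]$, because $C$ is induced, and $v$ acquires a second tail, of length $p-2\equiv2$. Lemma \ref{tails} applies in both cases.

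Let $p\equiv2$. Each of $u$ and $v$ either lies in $N[z]$ or has a tail of length $\equiv2$ in $G-N[z]$. Hence $\eta(G-N[z])=\eta(G-N[z]-u-v)$. The path $x_1,\dots,x_{p-1}$ is a component of the last graph, so this value is $\infty$.

Finally, if an optimal set $S$ met $C$ in $z$ alone, applying the above to $G-(S\setminus\{z\})$ would contradict Lemma \ref{optimal} $(i)$.
\end{proof}

\begin{lem}\label{merge}
Let $y$ be a middle vertex of $Q$ and let $G'=G-\{y_1,\dots,y_{q-1}\}$. Set $c=\lfloor q/3\rfloor$, and set $\varepsilon=1$ if $q\equiv1$ and $\varepsilon=0$ if $q\equiv2$. Let $S'\subset V(G')$ contain at most one vertex of $P$.
\begin{itemize}
\item[$(i)$] If $S'$ contains no middle vertex, then $\eta(G-S')=\eta(G'-S')+c$.
\item[$(ii)$] If $S'$ contains a middle vertex, then $\eta(G-S'-y)=\eta(G'-S')+c-\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Set $H=G-S'$, and first suppose that $S'$ misses $P$. Lemmas \ref{middle} and \ref{exact} give $\eta(H)=\eta(H-N[y])+1$ if $q\equiv1$, and $\eta(H)=\eta(H-y)$ if $q\equiv2$. In either case the graph on the right is $G'-S'$ with a tail of length $\equiv0$ added at each of $u$ and $v$. The total length of the two tails is $q-4$ or $q-2$, respectively. The claim follows from Lemma \ref{tails} $(iii)$.

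Now suppose that $S'$ contains a vertex of $P$, say of type $u$. By Lemma \ref{slide}, applied in $G$ and in $G'$, we may assume that this vertex is $u$. Then $v$ has tails of lengths $p-1$ and $q-1$ in $H$, both $\equiv0$ or both $\equiv1$. By Lemma \ref{tails} $(iii)$, deleting the second lowers $\eta$ by $\lfloor(q-1)/3\rfloor=c$.

$(ii)$ In $G-S'-y$, each of $u$ and $v$ has one tail coming from $P$ and one coming from $Q$. All four lengths are $\equiv\varepsilon$. By Lemma \ref{tails} $(iii)$, deleting the two tails coming from $Q$ lowers $\eta$ by $(q-2-2\varepsilon)/3=c-\varepsilon$.
\end{proof}

\section{Generating edge ideals up to radical}

Here we prepare the algebraic tool for the main theorem, Lemma \ref{tool}. It involves the following invariant. The recursion is the one that defines vertex decomposability \cite{PB}, in the form used for skeleta of complexes (see \cite{Jo}).

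\begin{defn}
If $G$ has no edges, set $\delta(G)=|V|$. Otherwise set
\[
\delta(G)=\max_{x\in V}\ \min\{\delta(G-x),\ \delta(G-N[x])+1\}.
\]
\end{defn}

We have $0\leq\delta(G)\leq|V|$, and, for every graph $G$ and every vertex $x$,
\begin{equation}\label{delta}
\delta(G)\geq\min\{\delta(G-x),\ \delta(G-N[x])+1\}.
\end{equation}

We will use a variant of the shifting operation of \cite{EKR}. A \textit{move} on a finite set $W$ is a pair $(M,y)$ with $M\subset W$ and $y\in W\setminus M$. It acts on a family of subsets of $W$ by replacing each member $\sigma$ such that $M\subset\sigma$ and $y\notin\sigma$ with all the sets
\[
(\sigma\cup\{y\})\setminus\{z\},\qquad z\in M.
\]
The other members are kept. If $H$ is a graph with $V(H)\subset W$, an \textit{$H$-move} is a move with $M\notin\Ind(H)$. Such a move does not affect members lying in $\Ind(H)$.

\begin{lem}\label{moves}
Let $V(H)\subset W$, and let $\Fam$ be a family of subsets of $W$, each of size at most $\delta(H)$. Then a finite sequence of $H$-moves turns $\Fam$ into a subfamily of $\Ind(H)$.
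\end{lem}

\begin{proof}
We use induction on $|V(H)|$. Suppose that $H$ has no edges, and that some $\sigma\in\Fam$ has an element $z\notin V(H)$. Since $|\sigma|\leq|V(H)|$, there is $y\in V(H)\setminus\sigma$. The $H$-move $(\{z\},y)$ lowers $\sum_{\rho\in\Fam}|\rho\setminus V(H)|$ and does not enlarge any set. So finitely many such moves suffice.

Otherwise choose $x\in V(H)$ with $\delta(H-x)\geq\delta(H)$ and $\delta(H-N[x])\geq\delta(H)-1$. Set $\Fam_x=\{\sigma\setminus\{x\}: x\in\sigma\in\Fam\}$. By induction, a sequence of $(H-N[x])$-moves $(M_j,y_j)$ on $W\setminus\{x\}$ turns $\Fam_x$ into a subfamily of $\Ind(H-N[x])$. Each $(M_j\cup\{x\},y_j)$ is an $H$-move, and applying it to $\Fam$ changes $\Fam_x$ by the move $(M_j,y_j)$. After these moves, all members containing $x$ lie in $\Ind(H)$.

Now apply induction to $H-x$ and to the members not containing $x$, again on $W\setminus\{x\}$. The resulting moves are $H$-moves. They neither alter nor create members containing $x$.
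\end{proof}

Next we realize moves by degenerations. Let $A=K[W]$ and $B=A[t,t^{-1}]$, where $t$ is a new indeterminate. The zero set of an ideal $\fa$ over an algebraic closure of $K$ is denoted by $\Zer(\fa)$. For a $K[t,t^{-1}]$-algebra automorphism $\varphi$ of $B$ and an ideal $\fa$ of $A$, set
\[
\ini_\varphi(\fa)=\{F|_{t=0}\ :\ F\in\varphi(\fa B)\cap A[t]\}.
\]
This is an ideal of $A$. It increases with $\fa$, and $\ini_\varphi(\fa)\ini_\varphi(\fb)\subset\ini_\varphi(\fa\fb)$. Hence, by the Nullstellensatz,
\begin{equation}\label{union}
\Zer(\fa)\subset\bigcup_{j=1}^s\Zer(\fb_j)\quad\Longrightarrow\quad \Zer(\ini_\varphi(\fa))\subset\bigcup_{j=1}^s\Zer(\ini_\varphi(\fb_j)).
\end{equation}

\begin{lem}\label{compose}
Let $L$ and $\fa$ be ideals of $A$, and let $\varphi,\psi$ be $K[t,t^{-1}]$-algebra automorphisms of $B$ mapping $LB$ onto itself. Then there is another such automorphism $\chi$ with $\ini_\psi(\ini_\varphi(\fa))\subset\ini_\chi(\fa)$.
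\end{lem}

\begin{proof}
For $n\geq1$, let $\theta$ be the $A$-algebra endomorphism of $B$ with $\theta(t)=t^n$. Define a $K[t,t^{-1}]$-algebra map $\varphi_n$ by $\varphi_n(y)=\theta(\varphi(y))$ for $y\in W$. Then $\varphi_n\theta=\theta\varphi$. It follows that $\varphi_n$ is an automorphism with inverse $(\varphi^{-1})_n$, that it maps $LB$ onto itself, and that $\theta(\varphi(\fa B))\subset\varphi_n(\fa B)$.

An element of $\ini_\psi(\ini_\varphi(\fa))$ has the form $F|_{t=0}$, where $F=\sum_j r_j\psi(b_j)\in A[t]$, $r_j\in B$, and $b_j=F_j|_{t=0}$ for some $F_j\in\varphi(\fa B)\cap A[t]$. Write $F_j=b_j+\sum_{s\geq1}b_{js}t^s$ with $b_{js}\in A$. Then $\psi\varphi_n(\fa B)$ contains
\[
\sum_j r_j\psi(\theta(F_j))=F+\sum_j\sum_{s\geq1}t^{ns}r_j\psi(b_{js}).
\]
For all large $n$ the double sum lies in $tA[t]$, whence $F|_{t=0}\in\ini_{\psi\varphi_n}(\fa)$. Take $\chi=\psi\varphi_n$, with $n$ large enough for a finite set of generators of $\ini_\psi(\ini_\varphi(\fa))$.
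\end{proof}

\begin{lem}\label{degenerate}
Let $H$ be a graph on $W$, let $J=I(H)$, and let $L\supset J$ be a monomial ideal of $A$. Let $\fa,\fb$ be ideals of $A$ with $\Zer(\fa)\subset\Zer(J)\cup\Zer(\fb)$ and $\dim\Zer(\fb)\leq\delta(H)$. Then some $K[t,t^{-1}]$-algebra automorphism $\varphi$ of $B$ satisfies
\[
\varphi(LB)=LB\qquad\text{and}\qquad \Zer(\ini_\varphi(\fa))\subset\Zer(J).
\]
\end{lem}

\begin{proof}
For $\sigma\subset W$, let $\mathfrak p_\sigma$ be the ideal generated by $W\setminus\sigma$. Call a family $\Fam$ \textit{attainable} if some $\varphi$ with $\varphi(LB)=LB$ satisfies
\[
\Zer(\ini_\varphi(\fa))\subset\Zer(J)\cup\bigcup_{\sigma\in\Fam}\Zer(\mathfrak p_\sigma).
\]

Take a Gr\"obner basis of $\fb$ for a graded monomial order. There are integer weights $\omega_y$, $y\in W$, such that the leading term of each basis element is its only term of highest weight (see \cite[Chapter 15]{Ei}). Let $\varphi(y)=t^{-\omega_y}y$. This automorphism preserves $LB$ and $JB$, and $\ini_\varphi(\fb)$ contains the initial ideal of $\fb$. The zero set of this initial ideal is a union of coordinate subspaces of dimension at most $\delta(H)$. By \eqref{union}, the family of all sets of size at most $\delta(H)$ is attainable.

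Let $(M,y)$ be an $H$-move, so that $\mu=\prod_{z\in M}z$ lies in $J$. Let $\psi$ send $y$ to $y+t^{-1}\mu$ and fix the other variables. Both $\psi$ and its inverse are the identity modulo $\mu$, so $\psi$ preserves every ideal of $B$ containing $\mu$. In particular it preserves $JB$, $LB$, and $\mathfrak p_\sigma B$ when $M\not\subset\sigma$. It also preserves $\mathfrak p_\sigma B$ when $y\in\sigma$. If $M\subset\sigma$ and $y\notin\sigma$, then $\psi(\mathfrak p_\sigma B)$ contains $\mathfrak p_{\sigma\cup\{y\}}$ and $ty+\mu$, whence
\[
\Zer(\ini_\psi(\mathfrak p_\sigma))\subset\Zer\big(\mathfrak p_{\sigma\cup\{y\}}+(\mu)\big)=\bigcup_{z\in M}\Zer(\mathfrak p_{(\sigma\cup\{y\})\setminus\{z\}}).
\]
By \eqref{union} and Lemma \ref{compose}, $H$-moves take attainable families to attainable families. By Lemma \ref{moves}, some subfamily of $\Ind(H)$ is attainable. This proves the claim, since $\Zer(\mathfrak p_\sigma)\subset\Zer(J)$ for $\sigma\in\Ind(H)$.
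\end{proof}

The last step of the next proof adapts the determinantal argument of \cite[Theorem 1]{BT}. We phrase it by means of Nakayama's lemma, as in \cite{MK}.

\begin{lem}\label{tool}
For every graph $G$ we have $\ara I(G)\leq|V|-\delta(G)$.
\end{lem}

\begin{proof}
We use induction on $|V|$, and may assume that $G$ has an edge. Set $k=\delta(G)$, and choose $x$ with $\delta(G-x)\geq k$ and $\delta(G-N[x])\geq k-1$. Let $W=V\setminus\{x\}$ and identify $t$ with $x$, so that $R=A[x]$. Consider the ideals
\[
J=I(G-x),\qquad L=I(G-N[x])A+(N(x))
\]
of $A$. Then $J\subset L$ and $I(G)=JR+xLR$. Set $r=|W|-k\geq0$. By induction, adding zeros if necessary, we can write
\[
J=\sqrt{(f_1,\dots,f_r)},\qquad L=\sqrt{(g_0,g_1,\dots,g_r)}.
\]
We have to generate $I(G)$ up to radical by $r+1$ elements.

Recall the following form of prime avoidance \cite[Theorem 124]{Ka}: if $(g)+\mathfrak c$ is contained in none of finitely many primes, then some element of $g+\mathfrak c$ lies in none of them. For $j=1,\dots,r$ in turn, add to $g_j$ a combination of the other generators, so that it avoids the minimal primes of $(g_1,\dots,g_{j-1})$ not containing $L$. The ideal $(g_0,\dots,g_r)$ is unchanged. By induction on $j$, every prime containing $g_1,\dots,g_j$ but not $L$ now has height at least $j$. So the zero set of $\fa=(g_1,\dots,g_r)$ is the union of $\Zer(L)\subset\Zer(J)$ and a zero set of dimension at most $k$.

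Apply Lemma \ref{degenerate} with $H=G-x$ to obtain $\varphi$. Let $w_j\in R$ be the product of $\varphi(g_j)$ and a sufficiently high power of $x$. Then
\[
\sqrt{(w_0,\dots,w_r)B}=LB.
\]
Set $\fw=(w_1,\dots,w_r)B=\varphi(\fa B)$. Since $J\subset\sqrt{\ini_\varphi(\fa)}$, there are $F_1,\dots,F_r\in\fw\cap R$ such that $F_j|_{x=0}$ is a positive power of $f_j$. Define
\[
h_j=F_j^2+xw_j\qquad(j=1,\dots,r).
\]
As $x$ is invertible in $B$, we have $\fw=(h_1,\dots,h_r)B+\fw^2$. By Nakayama's lemma there is $b\in\fw$ with $(1-b)\fw\subset(h_1,\dots,h_r)B$. Finally set
\[
h_0=x^s\big(b+(1-b)w_0\big),
\]
with $s$ so large that $h_0\in xR$.

We compare the zero sets of $(h_0,\dots,h_r)$ and $I(G)$. On the hyperplane $x=0$ both are defined by $f_1,\dots,f_r$. Consider a point with $x\neq0$. It lies in $\Zer(I(G))$ if and only if $w_0,\dots,w_r$ vanish there. In this case $b$ and all $F_j$ vanish, hence so do all $h_j$. Conversely, suppose that all $h_j$ vanish. From $h_0=0$ we get $b\neq1$ at this point. Therefore all elements of $\fw$ vanish, including $b$, and then $h_0=0$ gives $w_0=0$. By the Nullstellensatz, $I(G)=\sqrt{(h_0,\dots,h_r)}$.
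\end{proof}

\section{Graphs with no \texorpdfstring{$K_4$}{K4} minor}

The main theorem rests on two lemmas. The first provides a vertex whose deletion lowers the projective dimension. We need it only for $m=1$, but its proof requires arbitrary weights.

\begin{lem}\label{key}
Let $G$ be a graph with at least one edge and no $K_4$ minor, and let $m$ be a weight on $G$. Then some vertex of $G$ belongs to no optimal set.
\end{lem}

\begin{proof}
Let $(G,m)$ be a counterexample with the least number of vertices. Thus every vertex lies in an optimal set.

An isolated vertex belongs to all sets of finite cost, so deleting it would give a smaller counterexample. Suppose that $y$ is a leaf with neighbour $x$, and let $S$ be an optimal set containing $x$. By Lemma \ref{optimal} $(ii)$ we have $y\notin S$, so $y$ is isolated in $G-S$, which is impossible. By Lemma \ref{dirac}, $G$ has a terminal cycle $C$. We use the notation of Definition \ref{terminal}.

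\medskip\noindent
{\bf Case 1} Suppose that $p\not\equiv q$, or that $p\equiv q\equiv0$. After exchanging $P$ and $Q$ if necessary, $(p,q)$ is congruent to $(0,2)$, $(0,0)$, $(1,2)$ or $(1,0)$. So there are $a,b\in\{0,1\}$ with $p-a\equiv0$ and $q-b\equiv2$.

Let $S$ be an optimal set containing $u$. By Lemma \ref{optimal} $(ii)$ it contains no other vertex of $C$. Set $T=\{x_a,y_b\}\setminus\{u\}$, a subset of $N(u)$. If $x_a=v$, then the path $y_{b+1},\dots,y_{q-1}$, which has $q-b-1\equiv1$ vertices, is a component of $G-S-T$. Otherwise $v$ has tails of lengths $p-a-1\equiv2$ and $q-b-1\equiv1$ in $G-S-T$. In both cases $\eta(G-S-T)=\infty$ by Lemma \ref{tails}. This contradicts Lemma \ref{optimal} $(i)$.

\medskip\noindent
{\bf Case 2} Suppose that $p\equiv q\not\equiv0$. We first establish two properties of an optimal set $S$.
\begin{itemize}
\item[$(a)$] If $S$ contains an inner vertex $w$ of $P$ or $Q$ of type $u$, then $(S\setminus\{w\})\cup\{u\}$ is optimal. The same holds with $v$ in place of $u$.
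\item[$(b)$] $S$ contains a middle vertex of $P$ if and only if it contains a middle vertex of $Q$.
\end{itemize}
For $(a)$, take an optimal set $S_u$ containing $u$. By Lemmas \ref{optimal} $(ii)$ and \ref{slide}, replacing $u$ with $w$ in $S_u$ changes the cost by $m(w)-m(u)$. Hence $m(u)\leq m(w)$. By the same lemmas, replacing $w$ with $u$ in $S$ changes the cost by $m(u)-m(w)\leq0$, as required.

For $(b)$, let $S$ contain a middle vertex of one of the two threads. By Lemma \ref{middle} it contains a second vertex $w$ of $C$. By Lemma \ref{optimal} $(ii)$, $w$ is an inner vertex of the other thread. If $w$ were not a middle vertex, $(a)$ would give an optimal set with two vertices on the first thread. This proves $(b)$.

We may assume that $q\geq p$, so that $Q$ has middle vertices. Let $y^*$ be one of least weight, and let $G'$, $c$, $\varepsilon$ be as in Lemma \ref{merge}. Define a weight on $G'$ by
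\[
m'(x)=\begin{cases} m(x)+m(y^*)-\varepsilon&\text{if $x$ is a middle vertex of $P$,}\\ m(x)&\text{otherwise.}\end{cases}
\]
Let $\gamma$ and $\gamma'$ be the minimum costs for $(G,m)$ and $(G',m')$.

An optimal set $S'$ for $(G',m')$ has at most one vertex on the thread $P$. Take $S=S'\cup\{y^*\}$ if $S'$ contains a middle vertex, and $S=S'$ otherwise. By Lemma \ref{merge}, $S$ has cost $\gamma'+c$ in $G$. Therefore
\begin{equation}\label{gamma}
\gamma\leq\gamma'+c.
\end{equation}

Now let $x$ be any vertex of $G'$, and let $S$ be an optimal set for $(G,m)$ containing $x$. By $(a)$ we may assume that every inner vertex of $Q$ in $S$ is a middle vertex. Set $S'=S\cap V(G')$. By $(b)$ and Lemma \ref{optimal} $(ii)$ there are two possibilities. Either $S=S'$ and this set has no middle vertex, or $S'$ contains a middle vertex and $S=S'\cup\{y\}$ for a middle vertex $y$ of $Q$. In the second case $m(y)\geq m(y^*)$. In both cases Lemma \ref{merge} shows that $S'$ has cost at most $\gamma-c$ in $G'$. By \eqref{gamma}, $S'$ is optimal, and it contains $x$.

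So every vertex of $G'$ lies in an optimal set. Since $G'$ contains $P$, it has an edge. Thus $(G',m')$ is a smaller counterexample, a contradiction.
\end{proof}

The second lemma compares $d$ with $i$. When all induced cycles have length $\equiv2$, Eom, Kim and Kim \cite{EKK} showed that $\Ind(G)$ is either contractible or homotopy equivalent to a sphere of dimension $i(G)-1$. We need an inequality that allows cycles of all lengths.

\begin{lem}\label{packing}
If $G$ has no $K_4$ minor, then $i(G)\leq d(G)+\nu(G)$.
\end{lem}

\begin{proof}
For all $S\subset V$ we have $\nu(G-S)\leq\nu(G)$ and, by Lemma \ref{delete} $(ii)$, $i(G)\leq|S|+i(G-S)$. Hence it suffices to prove
\[
i(G)\leq\eta(G)+\nu(G)
\]
for all graphs with no $K_4$ minor. We use induction on $|V|$. We may assume that $V\neq\emptyset$ and $\eta(G)<\infty$, so that there are no isolated vertices.

If $\eta(G)\geq\eta(G-N[x])+1$ for some $x$, the claim follows by induction from $i(G)\leq1+i(G-N[x])$. So assume that there is no such $x$. By Lemma \ref{exact}, $G$ then has no leaves, and
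\begin{equation}\label{finite}
\eta(G-x)\leq\eta(G)<\infty\qquad\text{for all }x\in V.
\end{equation}
By Lemma \ref{dirac} there is a terminal cycle $C$. Lemma \ref{middle} and \eqref{finite} exclude $p\equiv q\equiv1$, so we may assume that $p\not\equiv1$.

Set $\ell=p+q$ and $k=\lfloor\ell/3\rfloor$. Label the vertices of $C$ consecutively as $z_0,\dots,z_{\ell-1}$, with $z_0=u$ and $z_p=v$. All $z_j$ with $j\equiv1$ have degree $2$ in $G$. For $0\leq s\leq k$ set
\[
F_s=\{z_2,z_5,\dots,z_{3s-1}\},\qquad G_s=G-u-N[F_s].
\]
Since $C$ is induced, $F_s$ is independent, and the vertices of $C$ lying in $G_s$ are the $z_j$ with $3s<j<\ell$. For $s<k$, the vertex $z_{3s+1}$ is a leaf of $G_s$ with neighbour $z_{3s+2}$, so that $\eta(G_s)=\eta(G_{s+1})+1$. Thus
\[
k+\eta(G_k)=\eta(G-u)\leq\eta(G).
\]
In particular $\ell\neq3k+2$, since otherwise $z_{\ell-1}$ would be isolated in $G_k$. By induction,
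\[
k+i(G_k)\leq\eta(G)+\nu(G_k).
\]
If $\ell=3k$, then $u\in N[F_k]$, so Lemma \ref{delete} gives $i(G)\leq k+i(G_k)$, and we are done. If $\ell=3k+1$, it gives $i(G)\leq1+i(G-u)\leq1+k+i(G_k)$. In this case $C$ is an induced cycle of length $\equiv1$ disjoint from $G_k$, so $\nu(G_k)\leq\nu(G)-1$, and the claim follows again.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a graph with no $K_4$ minor. Then, over every field,
\[
\ara I(G)=\pd R/I(G)\leq\bight I(G)+\nu(G).
\]
\end{thm}

\begin{proof}
We show that $\delta(G)\geq d(G)$, by induction on $|V|$. If $G$ has no edges, both numbers equal $|V|$. Otherwise, Lemma \ref{key} with $m=1$ gives a vertex $x$ such that every set containing $x$ has cost at least $d(G)+1$. This means that $d(G-x)\geq d(G)$. Moreover $d(G-N[x])+1\geq d(G)$ by Lemma \ref{delete} $(i)$. By \eqref{delta} and induction,
\[
\delta(G)\geq\min\{d(G-x),\ d(G-N[x])+1\}\geq d(G).
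\]
Lemma \ref{tool} and \eqref{pd} now give $\ara I(G)\leq\pd R/I(G)$, and equality holds by \eqref{chain}. The remaining inequality follows from Lemma \ref{packing}, \eqref{bight} and \eqref{pd}.
\end{proof}

We now pass to arbitrary graphs.

\begin{thm}\label{general}
Let $G$ be any graph, and let $Z\subset V$ be such that $G-Z$ has no $K_4$ minor. Then
\begin{align*}
\ara I(G)&\leq\pd R/I(G)+\alpha(Z),\\
\ara I(G)&\leq\bight I(G)+\nu(G-Z)+\alpha(Z).
\end{align*}
\end{thm}

\begin{proof}
Apply \eqref{delta} to a vertex of $Z$, pass to a graph attaining the minimum, and repeat as long as vertices of $Z$ remain. This produces an independent set $F\subset Z$ such that $H=G-N[F]-Z$ satisfies $\delta(G)\geq|F|+\delta(H)$. As $H$ has no $K_4$ minor, the proof of Theorem \ref{main} gives
\[
\delta(G)\geq|F|+d(H).
\]
By Lemmas \ref{delete} and \ref{packing},
\begin{align*}
d(G)&\leq|F|+\alpha(Z)+d(H)\leq\delta(G)+\alpha(Z),\\
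i(G)&\leq|F|+\alpha(Z)+i(H)\leq\delta(G)+\alpha(Z)+\nu(G-Z).
\end{align*}
Both claims now follow from Lemma \ref{tool}, \eqref{bight} and \eqref{pd}.
\end{proof}

\begin{cor}\label{fvs}
Let $G$ be any graph, with $e$ edges and $\kappa$ connected components. Then
\[
\ara I(G)-\bight I(G)\leq\tau(G)\leq e-|V|+\kappa.
\]
\end{cor}

\begin{proof}
For the first inequality, apply Theorem \ref{general} to a smallest set $Z$ such that $G-Z$ is a forest. For the second, delete one endpoint of each of the $e-|V|+\kappa$ edges outside a maximal spanning forest.
\end{proof}

\section{Final Remarks}

A cactus graph has no $K_4$ minor, and its number of cycles is $e-|V|+\kappa$. Hence both Theorem \ref{main} and Corollary \ref{fvs} contain \cite[Theorem 4.8]{BM1} and \cite[Theorem 3.4]{BM2}. The gain can be arbitrarily large: for $n$ quadrilaterals glued at one vertex, the term $n$ is replaced by $\nu(G)=\tau(G)=1$. Theorem \ref{main} also shows that, if $G$ has no $K_4$ minor and $R/I(G)$ is Cohen--Macaulay, then $I(G)$ is a set-theoretic complete intersection. This extends the result of \cite{BM2} on unicyclic graphs.

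\smallskip
The bounds by $\nu$ and $\tau$ are attained. If $G$ is a cycle of length $3k+1$, then $i(G)=k+1$, while $\eta(G)=k$ by Lemmas \ref{exact} and \ref{tails}. The same computation, made on each component, shows that a disjoint union of $n$ such cycles satisfies $\ara I(G)=\bight I(G)+n$. It follows that a graph with no $K_4$ minor satisfies $\ara I(H)=\bight I(H)$ for all its induced subgraphs $H$ if and only if it has no induced cycle of length $\equiv1$.

For $G=K_{s,s}$, the complex $\Ind(G)$ is disconnected, so $\pd R/I(G)\geq2s-1$. Since $\bight I(G)=s$ and $\tau(G)=s-1$, the first inequality of Corollary \ref{fvs} is an equality. In particular, $K_{3,3}$ has $\ara I(G)-\bight I(G)=2$ and $\nu(G)=1$. Thus the inequality of Theorem \ref{main} fails in treewidth three.

\smallskip
The equality $\ara I(G)=\pd R/I(G)$ does hold in a larger class. It is enough that every non-empty induced subgraph of $G$ has a vertex of degree at most $1$, a terminal cycle, or two vertices $x\neq y$ with $N[y]\subset N[x]$ or $N(x)=N(y)$. Indeed, we only have to exclude the last two configurations from a smallest counterexample to Lemma \ref{key} in this class.

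If $N[y]\subset N[x]$ and an optimal set $S$ contains $x$, then $y\notin S$ by Lemma \ref{optimal} $(ii)$. Then $y$ is isolated in $G-S-T$ for $T=N(y)\setminus\{x\}$, against Lemma \ref{optimal} $(i)$. If $N(x)=N(y)$, then Lemma \ref{optimal} $(i)$ with $T=N(x)$ shows that an optimal set contains both of $x,y$ or neither. For every set $S$ containing neither, $\eta(G-S)=\eta(G-S-y)$ by Lemma \ref{exact} $(i)$. So deleting $y$ and adding its weight to that of $x$ gives a smaller counterexample.

This class contains all graphs obtained from a graph with no $K_4$ minor by repeatedly adding a vertex with the same neighbours as an existing one. It also contains all distance-hereditary graphs: by \cite{BaMu}, each of their connected induced subgraphs with at least two vertices has a leaf, or two vertices with the same open or the same closed neighbourhood.

\smallskip
We do not know whether $\ara I(G)=\pd R/I(G)$ for all graphs of treewidth three. Nor do we know whether, in Corollary \ref{fvs}, $\tau(G)$ can be replaced by the least number of vertices meeting all induced cycles of length $\equiv1$. For graphs with no $K_4$ minor this follows from Theorem \ref{main}.

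\begin{thebibliography}{99}

\bibitem{BaMu} H.-J. Bandelt, H. M. Mulder, \textit{Distance-hereditary graphs}, J. Combin. Theory Ser. B \textbf{41} (1986), 182--208.

\bibitem{BKMY} M. Barile, D. Kiani, F. Mohammadi, S. Yassemi, \textit{Arithmetical rank of the cyclic and bicyclic graphs}, J. Algebra Appl. \textbf{11} (2012); arXiv:0805.1657.

\bibitem{BM1} M. Barile, A. Macchia, \textit{The arithmetical rank of the edge ideals of graphs with pairwise disjoint cycles}, arXiv:1511.07310.

\bibitem{BM2} M. Barile, A. Macchia, \textit{The arithmetical rank of the edge ideals of cactus graphs}, arXiv:1605.00471.

\bibitem{BT} M. Barile, N. Terai, \textit{Arithmetical ranks of Stanley--Reisner ideals of simplicial complexes with a cone}, Comm. Algebra \textbf{38} (2010); arXiv:0809.2194.

\bibitem{DS} H. Dao, J. Schweig, \textit{Projective dimension, graph domination parameters, and independence complex homology}, J. Combin. Theory Ser. A \textbf{120} (2013), 453--469.

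\bibitem{Di} G. A. Dirac, \textit{A property of $4$-chromatic graphs and some remarks on critical graphs}, J. London Math. Soc. \textbf{27} (1952), 85--92.

\bibitem{Ei} D. Eisenbud, \textit{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{EKK} T. Eom, J. Kim, M. Kim, \textit{Domination numbers and homotopy in certain ternary graphs}, arXiv:2508.00699.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, \textit{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 313--320.

\bibitem{Ho} M. Hochster, \textit{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in: Ring Theory II, Dekker, 1977, 171--223.

\bibitem{Jo} J. Jonsson, \textit{Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.

\bibitem{Ka} I. Kaplansky, \textit{Commutative Rings}, revised edition, University of Chicago Press, 1974.

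\bibitem{KM} D. Kiani, F. Mohammadi, \textit{On the arithmetical rank of the edge ideals of some graphs}, Algebra Colloq. \textbf{19} (2012).

\bibitem{KT} K. Kimura, N. Terai, \textit{Binomial arithmetical rank of edge ideals of forests}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1925--1932.

\bibitem{Ko} D. N. Kozlov, \textit{Complexes of directed trees}, J. Combin. Theory Ser. A \textbf{88} (1999), 112--122.

\bibitem{Ku} M. Kummini, \textit{Regularity, depth and arithmetic rank of bipartite edge ideals}, J. Algebraic Combin. \textbf{30} (2009), 429--445.

\bibitem{Ly} G. Lyubeznik, \textit{On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence}, in: Complete Intersections, Lecture Notes in Math. 1092, Springer, 1984, 214--220.

\bibitem{Me} R. Meshulam, \textit{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

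\bibitem{MK} N. Mohan Kumar, \textit{Complete intersections}, J. Math. Kyoto Univ. \textbf{17} (1977), 533--538.

\bibitem{PB} J. S. Provan, L. J. Billera, \textit{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.

\bibitem{Vi} R. H. Villarreal, \textit{Cohen--Macaulay graphs}, Manuscripta Math. \textbf{66} (1990), 277--293.

\bibitem{ZSG} G. Zhu, F. Shi, Y. Gu, \textit{Arithmetical rank of the edge ideals of some $n$-cyclic graphs with a common edge}, Turkish J. Math. \textbf{39} (2015), 112--123.

\end{thebibliography}

\end{document}
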